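\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Invariant subspaces of maximal dimension]{On differential operators with invariant subspaces of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear space of functions preserved by a nonlinear ordinary differential operator of order $k$ has dimension at most $2k+1$. We prove, for every $k$, that in the case of equality the operator is quadratic, and that a change of variables turns the space into a space of polynomials of degree at most $4k$. We describe the operators attached to each such space and give the complete list for $k=2$.
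\end{abstract}

\maketitle

\section{Introduction}

If a differential operator $F[y]=F(x,y,y',\dots,y^{(k)})$ preserves a finite-dimensional linear space $W$, then the equation $y_t=F[y]$ restricts to a system of ordinary differential equations on $W$. The basic fact about this method of constructing exact solutions is the theorem on maximal dimension (see \cite[Ch.~2]{GS}).

\begin{theorem}[Svirshchevskii]
If a nonlinear operator of order $k$ preserves $W$, then $\dim W\le 2k+1$.
\end{theorem}

The bound is attained by $(y^{(k)})^2$ on the space $\Pol_{2k}$ of polynomials of degree at most $2k$. The problem of describing the extremal pairs $(F,W)$ was taken up in \cite{S1}. It is shown there that $F$ is quadratic if $k\le2$. A full description is obtained for $k=1$, and for operators with constant coefficients when $k=2$. For arbitrary $k$, the operators preserving the particular space $\Pol_{2k}$ are known \cite{S2}, \cite[Ch.~2]{GS}. Kamran, Milson and Olver \cite{KMO} describe all operators preserving a given space, with no bound on the order. As far as I know, it has remained open which spaces can occur for $k\ge2$, and whether $F$ must be quadratic for $k\ge3$.

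We treat all orders, with arbitrary analytic coefficients (see Section~1.1 for terminology). The degree is the easy part.

\begin{theorem}\label{deg}
Suppose that an operator $F$ of order $k$ preserves a space of dimension $n\ge k+2$. Then $F$ is a polynomial in $y,\dots,y^{(k)}$ of degree at most $(n-1)/(n-k-1)$. In particular, if $n=2k+1$, then $F$ is at most quadratic.
\end{theorem}

The powers of $y^{(k)}$, acting on $\Pol_{n-1}$, show that this is sharp. Our main result is the following.

\begin{theorem}\label{main}
Suppose that a nonlinear operator $F$ of order $k$ preserves a space $W$ of dimension $2k+1$. Then $W$ is equivalent to a space of polynomials of degree at most $4k$. Under this equivalence $F$ becomes a quadratic operator with rational coefficients.
\end{theorem}

Once $W$ consists of polynomials, the operators can be written down. Denote by $\cQ(W)$ the space of homogeneous quadratic operators of order $k$ preserving $W$, viewed as symmetric bilinear operators $B(y,z)$. Let $W^j_x\subset W$ consist of the functions vanishing at $x$ to order at least $j$. Choose polynomial maps $e\colon\CC\to W$ and $\Delta\colon\CC^2\to W$, each with coprime coordinates, such that for general values of the arguments
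\[
W^{2k}_x=\CC\, e(x),\qquad W^k_{x_1}\cap W^k_{x_2}=\CC\,\Delta(x_1,x_2).
\]
Let $V\subset\CC[x]$ be the span of the coordinates of $e$.

\begin{theorem}\label{ops}
Let $W$ be a space of polynomials of dimension $2k+1$.
\begin{enumerate}
\item[(i)] The formula $B(e(x_1),e(x_2))=\varphi(x_1,x_2)\Delta(x_1,x_2)$ identifies $\cQ(W)$ with the space of symmetric polynomials $\varphi$ such that $\varphi\Delta\in V\otimes V\otimes W$.
\item[(ii)] $\dim\cQ(W)\le\binom{k+2}2$, with equality if and only if $W$ is equivalent to $\Pol_{2k}$.
\end{enumerate}
\end{theorem}

For operators of the second order, the case of nonlinear diffusion equations, the list is short.

\begin{theorem}\label{two}
Up to equivalence, exactly two five-dimensional spaces are preserved by nonlinear operators of order $2$:
\begin{enumerate}
\item[(i)] $W=\langle1,x,x^2,x^3,x^4\rangle$, where $\cQ(W)$ consists of all quadratic forms in $y''$, $xy''-3y'$ and $x^2y''-6xy'+12y$;
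\item[(ii)] $W=\langle1,x,x^2,x^3,x^5\rangle$, where $\cQ(W)$ is spanned by $u'(5xu'-12u)$ with $u=xy'-5y$.
\end{enumerate}
\end{theorem}

There is no finite list for $k\ge6$ (Example~\ref{ex}). For $k\ge3$ our description consists of Theorem~\ref{main} and the linear criterion of Theorem~\ref{ops}. Proposition~\ref{family} gives a numerical sufficient condition for $\cQ(W)\ne0$; we do not claim that it is necessary.

The proof of Theorem~\ref{main} regards $W$ as an analytic curve in $\PP^{2k}$ and has two parts. First, this curve cannot be deformed while the tensor $B\colon S^2W\to W$ is kept fixed (Proposition~\ref{rigid}), and so it is algebraic. Second, at each point of the complete curve, the orders of vanishing form a set of integers with an extremal restricted sumset. A study of such sets (Proposition~\ref{monomial}) shows that the leading coefficient of $B$ has no poles. This is possible only in genus zero and small degree.

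The use of sums of vanishing orders to bound the span of products, and of a monomial curve to analyse the case of equality, appears in L'vovsky's paper \cite[Sections 3 and 4]{L}. Proposition~\ref{sums} below is a version of his bound for differential operators. Sumsets restricted by a polynomial were studied in \cite{ANR}, and Lemma~\ref{diag} uses the interpolation identity familiar from that subject. The reduction modulo the largest element in Lemma~\ref{per} is a device of Lev and Smeliansky \cite{LS}.

\subsection{Notation and conventions}
Functions are holomorphic on a disc, which we shrink when convenient. The real-analytic case is included by complexification. ``Order $k$'' means order at most $k$, with $k\ge1$, and ``nonlinear'' means not affine in $y,\dots,y^{(k)}$. The function $F$ need only be holomorphic on a connected open set of jets. It \emph{preserves} $W$ if $F[y]$ is defined and belongs to $W$ for all $y$ in a nonempty open subset of $W$.

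Two spaces are \emph{equivalent} if one is obtained from the other by a change of the variable $x$ and multiplication by a nonvanishing function. Operators are transformed by conjugation, which preserves their order and degree.

The notation $[a,b]$ stands for an interval of integers. Products in $V\otimes V$ are written as polynomials in $x_1,x_2$.

\section{Preliminaries on vanishing sequences}

Let $W$ be an $n$-dimensional space contained in a differential field $K$ of meromorphic functions. Its Wronskian is nonzero, so $W$ is the solution space of a monic linear equation of order $n$ over $K$. For the same reason, every linear map from $W$ to a $K$-vector space has a unique expression $y\mapsto\sum_{i<n}m_iy^{(i)}$. Likewise, every bilinear map has a unique expression
\begin{equation}\label{reduced}
(y,z)\mapsto\sum_{i,j<n}m_{ij}\,y^{(i)}z^{(j)}.
\end{equation}
An expression with higher derivatives is brought to this form by means of the equation of $W$. Each such substitution lowers the total order $i+j$.

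The orders of the nonzero elements of $W$ at a point $p$ form the \emph{vanishing sequence} $\Lambda=\{\lambda_0<\dots<\lambda_{n-1}\}$. If $x$ is a local parameter at $p$, then $W$ has a basis $y_\lambda=x^\lambda+\cdots$, where $\lambda\in\Lambda$. For a linear system of degree $d$ on a compact Riemann surface of genus $g$, the Pl\"ucker formula \cite[Ch.~2, \S4]{GH} reads
\begin{equation}\label{pl}
\sum_p\sum_i(\lambda_i(p)-i)=nd+n(n-1)(g-1).
\end{equation}

Let $B\colon W^m\to W$ be a nonzero multilinear differential operator, of order $k$ in each argument, with coefficients meromorphic at $p$. Let $\theta_i$ denote $x\,d/dx$ acting on the $i$-th argument. Then
\begin{equation}\label{initial}
B=x^{-\nu}\sum_{l\ge0}x^lP_l(\theta_1,\dots,\theta_m),\qquad P:=P_0\ne0,
\end{equation}
where $\nu\in\ZZ$ and each $P_l$ has degree at most $k$ in each variable. We have
\[
B(y_{a_1},\dots,y_{a_m})=P(a_1,\dots,a_m)\,x^{a_1+\dots+a_m-\nu}+\cdots.
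\]
Therefore, for $a_1,\dots,a_m\in\Lambda$,
\begin{equation}\label{support}
P(a_1,\dots,a_m)\ne0\quad\Longrightarrow\quad a_1+\dots+a_m-\nu\in\Lambda.
\end{equation}
In other words, the \emph{initial form} $B_0=x^{-\nu}P(\theta_1,\dots,\theta_m)$ preserves the monomial space $W_0=\langle x^\lambda:\lambda\in\Lambda\rangle$.

\begin{proposition}\label{sums}
In this situation, if $n>k$, then $m(n-k-1)+1\le n$.
\end{proposition}

\begin{proof}
By \eqref{support}, it suffices to show that $a_1+\dots+a_m$ takes at least $m(n-k-1)+1$ values at the points of $\Lambda^m$ where $P\ne0$. We use induction on $m$, the case $m=0$ being trivial. Take the least $a_m\in\Lambda$ for which $P(\,\cdot\,,a_m)$ is a nonzero polynomial. This slice gives at least $(m-1)(n-k-1)+1$ sums. Choose a point of the slice that gives the greatest of them, and vary its last coordinate. On this line $P$ is nonzero at $n-k$ or more points, of which the chosen one is the lowest. This gives $n-k-1$ further sums.
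\end{proof}

\section{Symbols and rigidity}

In Sections 3--5 we assume $n=2k+1$. Let
\[
B(y,z)=\sum_{i,j\le k}b_{ij}\,y^{(i)}z^{(j)}
\]
be a nonzero element of $\cQ(W)$. By \eqref{reduced}, its coefficients lie in $K$. The \emph{weight} $w$ of $B$ is the greatest $i+j$ with $b_{ij}\ne0$. Its \emph{symbol} is $q(s,t)=\sum_{i+j=w}b_{ij}s^it^j$.

\begin{lemma}\label{symbol}
\textup{(i)} The weight $w$ is even, $k\le w\le2k$, and $b_{k,w-k}\ne0$.

\textup{(ii)} If $2\le j\le2k$, then $q\cdot\bigl((s+t)^j-s^j-t^j\bigr)$ contains a monomial $s^at^b$ with $k<a\le2k$ and $b\le2k$.
\end{lemma}

\begin{proof}
Apply the equation of $W$ to $B(y,z)$ and reduce the result to the form \eqref{reduced}. The terms of highest total order show that $(s+t)^nq\in(s^n,t^n)$.

Treat the coefficients of $q$ as constants, and put
\[
T=q(\partial_u,\partial_v)\,u^{2k}v^{2k},\qquad \partial=\partial_u+\partial_v,\qquad\omega=2k-w.
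\]
Then $\partial^{2k+1}T=0$, so $T$ has degree at most $2k$ along each line $u-v=\mathrm{const}$. As $T$ is homogeneous and divisible by $u^kv^k$, we get
\[
T=c\,u^kv^k(u-v)^\omega,\qquad c\ne0.
\]
The polynomial $T$ is symmetric and has degree at most $2k$ in $u$. This proves (i).

If $2\le j\le k+1$, then in (ii) we can take the leading monomial in $s$, which is $s^{k+j-1}t^{w-k+1}$. Suppose that $j\ge k+2$, and consider
\[
H=c^{-1}\partial^jT=(u-v)^\omega\,\partial^j(u^kv^k).
\]
By Rolle's theorem, $\partial^j(u^kv^k)$ is a positive constant times a product of linear forms with positive coefficients. Hence all roots of $H(u,1)$ are real and nonzero. In such a polynomial, the two neighbours of a vanishing interior coefficient have strictly opposite signs (de Gua's rule). But $H$ is symmetric, because $\omega$ is even. So its one or two middle coefficients are nonzero.

Since $\deg H=\omega+2k-j\le2k-2$, the middle monomials of $H$ have both exponents less than $k$. Thus $q\cdot(s+t)^j$ contains a monomial $s^at^b$ with $k<a,b\le2k$. No such monomial occurs in $qs^j$ or $qt^j$.
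\end{proof}

The next proposition says that the only infinitesimal deformations of $W$ compatible with the tensor $B$ are infinitesimal equivalences.

\begin{proposition}\label{rigid}
Let $N$ be a differential module over $K$, and let $X\colon W\to N$ be a $\CC$-linear map. Suppose that, for $y,z\in W$,
\begin{equation}\label{def}
X(B(y,z))-B(Xy,z)-B(y,Xz)=\sum_{i,j\le k}m_{ij}\,y^{(i)}z^{(j)}
\end{equation}
with $m_{ij}\in N$. Then $Xy=m_0y+m_1y'$ for some $m_0,m_1\in N$.
\end{proposition}

\begin{proof}
Write $Xy=\sum_{i\le j}m_iy^{(i)}$ with $j\le2k$, and suppose that $j\ge2$ and $m_j\ne0$. The left side of \eqref{def} has total order at most $w+j$, and its part of that order is
\[
m_j\,q\cdot\bigl((s+t)^j-s^j-t^j\bigr).
\]
The term $y^{(a)}z^{(b)}$ given by Lemma~\ref{symbol}(ii) survives the reduction to the form \eqref{reduced}. It does not occur on the right side, a contradiction.
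\end{proof}

\begin{corollary}\label{alg}
The field generated over $\CC$ by the ratios of elements of $W$ has transcendence degree $1$.
\end{corollary}

\begin{proof}
Let $N=\Omega_{K/\CC}$ be the module of K\"ahler differentials, with the derivation $(f\,dh)'=f'\,dh+f\,d(h')$. The map $X=d$ satisfies \eqref{def} with $m_{ij}=db_{ij}$. Hence $dy=m_0y+m_1y'$ for $y\in W$, and $d(y/z)=m_1(y/z)'$. So the differentials of any two ratios are linearly dependent over $K$. In characteristic zero this means that the ratios are algebraically dependent.
\end{proof}

Let $C$ be the compact Riemann surface of this field. Up to equivalence, $W$ is a space of sections of a line bundle $M$ on $C$, without base points, whose ratios generate $\CC(C)$. By \eqref{reduced}, the coefficients of $B$ are meromorphic on all of $C$. Thus $\Lambda$, $\nu$ and $P$ are defined at every point $p\in C$, once we choose a local parameter and a local trivialization of $M$.

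\begin{corollary}\label{gcd}
At every point of $C$ we have $\lambda_0=0$ and $\gcd\Lambda=1$.
\end{corollary}

\begin{proof}
The first assertion holds because there are no base points. Choose the trivialization and the parameter so that $y_0=1$ and $y_{\lambda_1}=x^{\lambda_1}$. Suppose that $\delta=\gcd\Lambda>1$. The $y_\lambda$ generate $\CC(C)$, so they do not all lie in $\CC[[x^\delta]]$. Let $\mu$ be the least integer not divisible by $\delta$ such that $x^{\lambda+\mu}$ occurs in $y_\lambda$ for some $\lambda$. Denote the coefficient of $x^{\lambda+\mu}$ in $y_\lambda$ by $c_\lambda$. Then $c_0=c_{\lambda_1}=0$, but not all $c_\lambda$ vanish.

By \eqref{support}, $\delta$ divides $\nu$. The function $B(y_a,y_b)$ is a linear combination of the $y_\lambda$ with $\lambda\ge a+b-\nu$, in which $y_{a+b-\nu}$ has coefficient $P(a,b)$. Compare this with \eqref{initial} at the powers $x^{a+b-\nu+l}$, where $\delta\nmid l$. For $l<\mu$ we find successively that $P_l$ vanishes on $\Lambda^2$, whence $P_l=0$. For $l=\mu$ we get
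\[
c_{a+b-\nu}P(a,b)-c_aP(a+\mu,b)-c_bP(a,b+\mu)=P_\mu(a,b),
\]
where the first term is zero if $a+b-\nu\notin\Lambda$.

This is \eqref{def} for $W_0$, $B_0$ and the map $Xx^\lambda=c_\lambda x^{\lambda+\mu}$. By Proposition~\ref{rigid}, $c_\lambda$ is an affine function of $\lambda$. It has two zeros, so it vanishes identically, a contradiction.
\end{proof}

\section{Monomial operators}

This section is devoted to the following inequality.

\begin{proposition}\label{monomial}
Let $\Lambda$ be a set of $2k+1$ integers with $\min\Lambda=0$ and $\gcd\Lambda=1$. Let $P(s,t)$ be a nonzero symmetric polynomial of total degree $w$ and of degree at most $k$ in each variable. If $P$ and $\nu$ satisfy \eqref{support}, then $\nu\le w$.
\end{proposition}

We first shift the origin. Let $\alpha$ be the least element of $\Lambda$ with $P(\alpha,\cdot)\ne0$. Replace $P(s,t)$ by $P(s+\alpha,t+\alpha)$, and put
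\[
\Gamma=\Lambda-\alpha,\qquad \tau=\nu-\alpha,\qquad \Sigma=\Gamma+\tau,\qquad\sigma_0=\min\Sigma.
\]
Then $\nu=2\tau-\sigma_0$. If $a,b\in\Gamma$ and $P(a,b)\ne0$, then $a+b\in\Sigma$. Put
\[
A=\{a\in\Gamma: P(a,\cdot)\ne0\},\qquad L=\max A,
\]
so that $\min A=0$. For $a\in A$, the \emph{row} of $a$ is
\[
S_a=\{a+b: b\in\Gamma,\ P(a,b)\ne0\}\subset\Sigma\cap(a+A).
\]
Each row has at least $k+1$ elements. Let $\Sigma^-$ and $\Sigma^+$ consist of the $k+1$ least and the $k+1$ greatest elements of $\Sigma$.

The hypotheses are invariant under reflection of $\Lambda$. Reflection replaces $A,\Sigma,\tau$ by $L-A$, $2L-\Sigma$, $L-\tau$.

\begin{lemma}\label{per}
\textup{(i)} The middle element of $\Sigma$ is $L$, and $S_0=\Sigma^-$, $S_L=\Sigma^+$.

\textup{(ii)} Put $E=A+L\ZZ$. Then $0\le\tau\le L$, $E+\tau=E$, and
\[
E\cap[0,L]=A,\qquad E\cap[\tau,\tau+L]\subset\Sigma\subset E\cap[0,2L].
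\]
\end{lemma}

\begin{proof}
Let $b=\max S_0$. Then $b\in A$, and $b=\min S_b$ by symmetry. The rows $S_0$ and $S_b$ together have at least $2k+1$ elements. So $S_0=\Sigma^-$, and the middle element of $\Sigma$ is $b\le L$. By reflection, $S_L=\Sigma^+$ and the middle element is at least $L$. This proves (i).

It follows that $\Sigma\subset A\cup(A+L)$. Also $A+\tau\subset\Sigma$, whence $0\le\tau\le L$ and $E+\tau\subset E$. The last inclusion is an equality, because $E$ is a finite union of residue classes modulo $L$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{diag}
The number $\omega=2k-w$ is even, and at least $\omega+1$ elements $a\in A$ satisfy $\sigma_0-a\in A$. In particular $\omega\le\sigma_0$.
\end{lemma}

\begin{proof}
The parity follows from Lemma~\ref{symbol}(i), applied to $B_0$. Put $f(s)=\prod_{a\in\Gamma}(s-a)$. By Lagrange interpolation, $\sum_{a\in\Gamma}a^i/f'(a)=0$ for $i<2k$. Hence
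\[
\sum_{a,b\in\Gamma}\frac{G(a,b)}{f'(a)f'(b)}=0
\]
for every polynomial $G$ of total degree less than $4k$. Take
\[
G=s^iP(s,t)\prod_{\sigma\in\Sigma\setminus\{\sigma_0\}}(s+t-\sigma),\qquad 0\le i<\omega.
\]
We obtain $\sum_{a+b=\sigma_0}a^iP(a,b)/(f'(a)f'(b))=0$ for these $i$. Since $P(0,\sigma_0)\ne0$, the Vandermonde determinant shows that $P(a,b)\ne0$ for at least $\omega+1$ pairs with $a+b=\sigma_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{monomial}]
We have
\begin{equation}\label{diff}
\nu-w=2(\tau-k)+\omega-\sigma_0.
\end{equation}
By Lemma~\ref{diag}, the proposition holds whenever $\tau\le k$.

If $E$ is a subgroup of $\ZZ$, then $E=\ZZ$, because $\gcd\Lambda=1$. In this case $[L,L+\tau]\subset\Sigma^+$, so $\tau\le k$. From now on we assume that $E$ is not a subgroup.

\smallskip
\emph{Step 1: the period.} If $\tau$ equals $0$ or $L$, then $A+\tau$ lies in $\Sigma^-$ or $\Sigma^+$. Hence $|A|=k+1$ and $S_a=a+A$ for all $a\in A$. Then $|A+A|\le2|A|-1$, so $A$ is an arithmetic progression and $E$ is a subgroup. Thus $0<\tau<L$.

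Let $\pi$ be the least positive period of $E$; it divides $\tau$ and $L$. Let $\varepsilon$ be the least positive element of $E$; then $\varepsilon<\pi$. For $a\in E$ with $0<a<\pi$, let $\beta(a)\ge1$ be the number of classes modulo $\pi$ of elements $b\in E$ with $b-a\notin E$. Put $\chi(a)=1$ if $-a\notin E$, and $\chi(a)=0$ otherwise. We claim that
\begin{equation}\label{row}
\frac{L-\tau}{\pi}\,\beta(a)+\chi(a)\le\#\{b\in E: 0<b\le a,\ b-a\in E\}.
\end{equation}
Indeed, the left side counts the $\sigma\in E\cap[\tau,L]$ with $\sigma-a\notin E$. These belong to $\Sigma^-\setminus S_a$. The right side bounds the number of elements $L+b$ of $S_a\setminus\Sigma^-$. As $|S_a|\ge|\Sigma^-|$, the claim follows.

For $a=\varepsilon$, the right side of \eqref{row} is $1$. Applying this also to the reflected data, we get
\[
\tau=\pi,\qquad L=2\pi,\qquad\beta(\varepsilon)=1,\qquad E\cap[-\varepsilon,\varepsilon]=\{-\varepsilon,0,\varepsilon\}.
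\]
Call a maximal progression with difference $\varepsilon$ in $E$ a \emph{run}. Up to translation by $\pi\ZZ$ there is exactly one finite run. An infinite run is infinite in both directions, by periodicity. It therefore meets $[0,\varepsilon-1]$ and contains $0$.

\smallskip
\emph{Step 2: the run through $0$ is not $\{-\varepsilon,0,\varepsilon\}$.} Otherwise $E=\{-\varepsilon,0,\varepsilon\}+\pi\ZZ$, where $\pi>2\varepsilon$ and $\pi\ne3\varepsilon$. Define a function $c$ on $E$ by $c(i\pi+j\varepsilon)=j$ for $|j|\le1$. None of $\varepsilon,2\varepsilon,3\varepsilon$ is divisible by $\pi$, so $c(a+b)=c(a)+c(b)$ whenever $a,b,a+b\in E$.

Since $c$ has period $\tau$, the map $Xx^\lambda=c(\lambda-\alpha)x^\lambda$ satisfies \eqref{def} for $W_0$ and $B_0$, with zero right side. By Proposition~\ref{rigid}, $c$ is affine on $\Gamma$. This is impossible, since $c(0)=c(\pi)=0$ and $c(\varepsilon)=1$.

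\smallskip
\emph{Step 3: $\varepsilon=1$.} Otherwise choose $a\in E\setminus\varepsilon\ZZ$ with $|a|$ minimal. By reflection we may assume $a>0$. Then $a>\varepsilon$. Also $a<\pi$: this follows by periodicity if $\varepsilon\mid\pi$, and from $\pi-\varepsilon\in E$ if not.

By minimality, the right side of \eqref{row} is $1$. Hence $\beta(a)=1$ and $-a\in E$. Again by minimality, neither $\varepsilon-a$ nor $2\varepsilon-a$ lies in $E$. Since $\beta(a)=1$, we conclude that $2\varepsilon\notin E$. The reflected argument gives $-2\varepsilon\notin E$, contrary to Step~2.

\smallskip
We now have $E=[-r,r']+\pi\ZZ$, where $r,r'\ge1$. Consecutive runs are separated by $m=\pi-r-r'-1\ge1$ integers. Put $R=\{\sigma\in\Sigma:\sigma<\pi\}$ and $R'=\{\sigma\in\Sigma:\sigma>3\pi\}$. Then
\begin{align*}
\Sigma^-&=R\cup[\pi,\pi+r']\cup[L-r,L],\\
\Sigma^+&=[L,L+r']\cup[3\pi-r,3\pi]\cup R'.
\end{align*}

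\emph{Step 4: $m=1$.} Suppose that $m\ge2$. By Step~2 and reflection we may assume $r'\ge2$. Since $\beta(2)=2$, inequality \eqref{row} gives $-2\in E$, so $r\ge2$ as well.

Let $0\le i\le2$. The row $S_i$ omits the first $i$ elements of $[L-r,L]$, and it has no element greater than $L+i$. As $|S_i|\ge k+1$, it follows that
\[
S_i=R\cup[\pi,\pi+r']\cup[L-r+i,L+i],\qquad |S_i|=k+1.
\]
Thus all $k$ zeros of $P(i,\cdot)$ are known. With $f$ as in Lemma~\ref{diag}, the polynomial $P(i,t)$ is a nonzero multiple of $f(t)/\prod_{\sigma\in S_i}(i+t-\sigma)$.

Evaluate at $t=L-j$, where $0\le j\le2$. The contribution of $f$ and of the interval $[L-r+i,L+i]$ depends only on $j$. Hence
\[
P(i,L-j)=\frac{a_ib_j}{H_-(i-j)},\qquad H_-(\xi)=\prod_{\sigma\in R\cup[\pi,\pi+r']}(L+\xi-\sigma),
\]
with nonzero constants $a_i,b_j$. The reflected argument, applied to the rows $S_{L-j}$, gives
\[
P(i,L-j)=\frac{a'_ib'_j}{H_+(i-j)},\qquad H_+(\xi)=\prod_{\sigma\in[3\pi-r,3\pi]\cup R'}(\sigma-L-\xi).
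\]
All factors of $H_\pm$ are positive for real $\xi$ with $|\xi|\le2$. Put $\psi=\log(H_-/H_+)$. The two formulas show that $\psi(i-j)$ is the sum of a function of $i$ and a function of $j$. So the second differences of $\psi$ at $-1,0,1$ vanish, and $\psi$ agrees with an affine function at five points. On the other hand, every factor of $H_\pm$ makes a positive contribution to $\psi'''$. This contradicts Rolle's theorem.

\smallskip
\emph{Step 5: conclusion.} Since $m=1$, counting $\Sigma^-$ gives
\begin{equation}\label{last}
k=|R|+\pi-1,\qquad\pi\ge4.
\end{equation}
If $R\ne\emptyset$, then $\tau=\pi\le k$, and we are done. If $R=\emptyset$, then $\sigma_0=\pi$ and $\tau=k+1$. By \eqref{diff} it remains to prove that $\omega\le\pi-2$.

The elements counted in Lemma~\ref{diag} lie in $[0,\pi]\setminus\{r'+1,\pi-r'-1\}$. This gives the required bound unless $\pi=2(r'+1)$. In that case it gives $\omega\le\pi-1$, which suffices because both $\omega$ and $\pi$ are even.
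\end{proof}

\begin{corollary}\label{local2}
In Proposition~\ref{monomial}, let $k=2$. Then $\Lambda$ is one of
\[
\{0,1,2,3,4\},\qquad\{0,1,2,3,5\},\qquad\{0,2,3,4,5\}.
\]
In the second case $\nu=1$, and $P$ is a multiple of $(s-5)(t-5)(5st-6s-6t)$.
\end{corollary}

\begin{proof}
By \eqref{last}, only the case $E=\ZZ$ is possible. Thus $2\le L\le4$, $\tau\le2$ and $L-\tau\le2$. If $L$ is $2$ or $4$, Lemma~\ref{per} shows that $\Sigma$ is an interval. If $L=3$ and $\Sigma$ is not an interval, then either $\tau=1$ and $\Sigma=\{1,2,3,4,6\}$, or $\tau=2$ and $\Sigma=\{0,2,3,4,5\}$.

In the first of these cases $\nu=1$, $\alpha=0$ and $A=[0,3]$. So $P/((s-5)(t-5))$ is a symmetric polynomial of degree at most $1$ in each variable. It vanishes at $(0,0)$ and $(2,3)$, which determines it up to a factor.
\end{proof}

\section{Operators on spaces of polynomials}

Let $W\subset H^0(\PP^1,\cO(d))$ be a linear system of dimension $2k+1$ without base points. For general $x$ the space $W^{2k}_x$ is a line. By semicontinuity, so is $W^k_{x_1}\cap W^k_{x_2}$ for general $x_1,x_2$. Thus $e$ and $\Delta$ are defined up to constant factors. Interchanging the variables multiplies $\Delta$ by $\pm1$. The sign is $+$, since otherwise $x_1-x_2$ would divide $\Delta$.

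We recall two standard properties of the dual curve $e$. For general $x$, the vectors $e(x),e'(x),\dots,e^{(i)}(x)$ span $W^{2k-i}_x$. In particular $\dim V=2k+1$, and $V$ is identified with $W^*$.

Next, by Cramer's rule, the coordinates of $e$ in a basis $(y_\lambda)$ are, up to signs and a common rational factor,
\begin{equation}\label{dual}
v_\lambda=\operatorname{Wr}(y_\mu:\mu\ne\lambda)\big/\operatorname{Wr}(y_\mu:\mu\in\Lambda).
\end{equation}
These are rational sections of $\cO(4k-d)$. If $\ord_py_\lambda=\lambda$ for all $\lambda\in\Lambda$, then $\ord_pv_\lambda=2k-\lambda$.

\begin{proposition}\label{kernel}
The map $B\mapsto B(e(x_1),e(x_2))$ identifies $\cQ(W)$ with the space of elements of $V\otimes V\otimes W$ of the form $\varphi\Delta$, where $\varphi$ is a symmetric polynomial.
\end{proposition}

\begin{proof}
This map is an isomorphism from $\operatorname{Hom}(S^2W,W)$ onto $S^2V\otimes W$. Write a symmetric tensor $B$ in the form \eqref{reduced}. It has order $k$ if and only if $B(y,z)(t)=0$ for general $t$, all $y\in W^{k+1}_t$ and all $z\in W$.

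The space $W^{k+1}_t$ is spanned by $e(t),\dots,e^{(k-1)}(t)$. So the condition says that the polynomial $B(e(x_1),e(x_2))(t)$ is divisible by $(t-x_1)^k$. By symmetry, this is equivalent to $B(e(x_1),e(x_2))\in W^k_{x_1}\cap W^k_{x_2}$. The factor $\varphi$ is a polynomial because the coordinates of $\Delta$ are coprime.
\end{proof}

This gives many spaces with $\cQ(W)\ne0$. For $p\in\PP^1$ put
\[
\rho_p=\lambda_k-k,\qquad h_p=\#\{i:\lambda_i-i>\rho_p\},\qquad \ell_p=\sum_{i<k}(\rho_p-\lambda_i+i).
\]

\begin{proposition}\label{family}
Suppose that $\sum\rho_p=d-2k$ and that $j=k-\sum(h_p+\ell_p)\ge0$. Then $\dim\cQ(W)\ge\binom{j+2}2$.
\end{proposition}

\begin{proof}
Normalize $V$ as in \eqref{dual}. The condition $\ord_pv\ge h_p-\rho_p$ has codimension $h_p$ in $V$. The rational sections of $\cO(4k-d)$ that satisfy this condition at every point form a complete linear system of degree $2k-\sum h_p$. By comparing dimensions, we see that all of them lie in $V$. Returning to polynomials, we have $V\supset g\cdot\Pol_{2k-\sum h_p}$ for some polynomial $g\ne0$.

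For general $x_2$, the coordinates of $\Delta(\cdot,x_2)$ in a basis of $W^k_{x_2}$ are proportional to the Wronskians of $k$ of the basis vectors. After the base point $x_2$ is removed, these Wronskians are sections of $\cO(k(d-k)-k(k-1))$. They vanish at $p$ to order at least $\sum_{i<k}(\lambda_i-i)=k\rho_p-\ell_p$. Hence $\Delta$ has degree at most $k+\sum\ell_p$ in each variable. Proposition~\ref{kernel} now applies to $\varphi=g(x_1)g(x_2)\varphi_0$ for every $\varphi_0\in S^2\Pol_j$.
\end{proof}

\begin{example}\label{ex}
Let $1\le l\le k/2$, and put
\[
W=\{y\in\Pol_{2k+1}: y^{(l)}(0)+c_1y^{(l-1)}(0)+\dots+c_ly(0)=0\}.
\]
At the origin $\Lambda=[0,2k+1]\setminus\{l\}$, so $\rho_0=1$, $h_0=0$ and $\ell_0=l$. The other points contribute $l$ in total to \eqref{pl}. Hence $\rho_p=\ell_p=0$ for $p\ne0$, and $\sum h_p\le l$. Therefore $\cQ(W)\ne0$.

An equivalence between two of these spaces comes from an automorphism of $\PP^1$ fixing $0$. Such automorphisms form a two-dimensional group. For $l\ge3$ we thus obtain infinitely many inequivalent spaces.
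\end{example}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{deg}]
The map $y\mapsto F[y]$ is holomorphic on an open subset of $W$. Its $m$-th derivative at $y$ is a multilinear differential operator $W^m\to W$ of order $k$ in each argument. The coefficients are the $m$-th partial derivatives of $F$ in the variables $y,\dots,y^{(k)}$, evaluated on the jet of $y$. If $m(n-k-1)>n-1$, they vanish by Proposition~\ref{sums}. Since the Wronskian is nonzero, these jets fill an open set. Hence the partial derivatives vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{deg}, $F$ has degree $2$, and so each of its homogeneous parts preserves $W$. Let $B\ne0$ be the quadratic part and $w$ its weight. By Corollary~\ref{alg} we may regard $W$ as a linear system on a compact Riemann surface $C$, as in Section~3. Let $g$ be the genus of $C$, and put $d=\deg M>0$.

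The coefficient $b=b_{k,w-k}$ is nonzero by Lemma~\ref{symbol}. It belongs to the part of highest total order, so it transforms as a meromorphic section of $M^{-1}\otimes K_C^{-w}$. At a point $p$, the coefficient of $\theta_1^k\theta_2^{w-k}$ in $B$ is $x^{-w}b$. Hence
\begin{equation}\label{ordb}
\ord_pb\ge w-\nu(p).
\end{equation}
The polynomial $P$ at $p$ has total degree at most $w$. By Corollary~\ref{gcd} and Proposition~\ref{monomial}, $\nu(p)\le w$. Thus $b$ is holomorphic everywhere, and
\[
d+w(2g-2)\le0.
\]
It follows that $g=0$ and $d\le2w\le4k$. So $W$ is equivalent to a subspace of $\Pol_{4k}$. The coefficients of $F$ are then rational, by the uniqueness of the expressions in Section~2 with $K=\CC(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ops}]
Removing a common factor of $W$ does not change $V$, so (i) is Proposition~\ref{kernel}.

For (ii) we may assume that $\cQ(W)\ne0$ and that the ratios of elements of $W$ generate $\CC(x)$. Fix a point $p$ and a basis $(y_\lambda)$ as in Section~2. To a nonzero $B\in\cQ(W)$ attach the greatest $\lambda$ with $B(y_\lambda,\cdot)\ne0$, and then the greatest $\mu$ with $B(y_\lambda,y_\mu)\ne0$. By \eqref{dual}, the pair $(\lambda,\mu)$ records the lexicographic order of vanishing of $\varphi\Delta$ at $(p,p)$, and hence that of $\varphi$. So $\dim\cQ(W)$ is the number of pairs that occur.

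By symmetry, $\mu\le\lambda$. The kernel of $B(y_\lambda,\cdot)$ has dimension at most $k$, so $\mu\ge\lambda_k$. There are $\binom{k+2}2$ such pairs.

If equality holds, the pair $(\lambda_k,\lambda_k)$ occurs. The corresponding $B$ has a $k$-dimensional kernel. Let $D$ be the monic operator of order $k$ with this kernel. Then $B(y,z)=b\cdot Dy\cdot Dz$. At any point, the orders of the elements of $DW$ form a set $A$ of $k+1$ integers, and a translate of $A+A$ lies in $\Lambda$. Hence $A$ and $\Lambda$ are arithmetic progressions (cf.\ \cite[Proposition~3.3]{L}). By Corollary~\ref{gcd}, $\Lambda=[0,2k]$ at every point, and \eqref{pl} gives $d=2k$.

Conversely, for $W=\Pol_{2k}$ we have $V=\Pol_{2k}$ and $\Delta=(t-x_1)^k(t-x_2)^k$. So every $\varphi\in S^2\Pol_k$ is allowed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Keep the notation of the proof of Theorem~\ref{main}, with $k=2$. If $d=4$, then $W=\Pol_4$. The three linear operators in (i) map $\Pol_4$ to $\Pol_2$. Their six products are linearly independent, so they span $\cQ(W)$ by Theorem~\ref{ops}(ii).

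Suppose that $d>4$. Since $d\le2w$ and $w$ is even, $w=4$. Let $n_1$ and $n_2$ be the numbers of points with vanishing sequences $\{0,1,2,3,5\}$ and $\{0,2,3,4,5\}$. By Corollary~\ref{local2}, \eqref{pl} and \eqref{ordb},
\[
n_1+4n_2=5(d-4),\qquad 3n_1\le8-d.
\]
Hence $(d,n_1,n_2)$ is $(5,1,1)$ or $(8,0,5)$.

In the first case, place the two points at $0$ and $\infty$ respectively. The sequence at $\infty$ shows that $\Pol_3\subset W$, and the sequence at $0$ shows that $x^5\in W$. The space $\cQ(W)$ is invariant under dilations, so it is spanned by operators equal to their initial forms at $0$. By Corollary~\ref{local2}, these are multiples of $u'(5xu'-12u)$. This operator does preserve $W$: for $u\in\Pol_3$, its value has degree at most $5$ and no term in $x^4$.

It remains to exclude the second case. Choose the coordinate so that the five points $p_1,\dots,p_5$ are finite, and put $f=\prod(x-p_i)$. By \eqref{dual}, $V$ is a subspace of $\Pol_5$ with vanishing sequence $\{0,1,2,3,5\}$ at each $p_i$. So the polynomials $(x-p_i)^5$ form a basis of $V$. In the dual coordinates on $W$, the space $W^2_x=\langle e(x),e'(x),e''(x)\rangle$ consists, for general $x$, of the vectors
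\[
\bigl((x-p_i)^3\,h(p_i)\bigr)_{1\le i\le5},\qquad h\in\Pol_2.
\]
Put
\[
G_i=\sum_{I,J}\ \prod_{j\in I}(x_1-p_j)\prod_{j\in J}(x_2-p_j),\qquad
\Delta_i=(x_1-p_i)^3(x_2-p_i)^3G_i,
\]
where $(I,J)$ runs over the ordered partitions of $[1,5]\setminus\{i\}$ into two pairs. Let $z_j=(x_1-p_j)/(x_2-p_j)$, and let $e_1,e_2$ be the first two elementary symmetric functions of $z_1,\dots,z_5$. Then
\begin{equation}\label{five}
(x_2-p_i)^3G_i=f(x_2)(x_2-p_i)^2\,(z_i^2-e_1z_i+e_2).
\end{equation}
The right side is the value at $p_i$ of a quadratic polynomial independent of $i$. Thus the vector $(\Delta_i)$ lies in $W^2_{x_1}$, and by symmetry in $W^2_{x_2}$.

If $x_1\ne x_2$ and $f(x_2)\ne0$, the $z_i$ are distinct, and \eqref{five} shows that this vector is nonzero. By symmetry the same holds if $x_1\ne x_2$ and $f(x_1)\ne0$. The vector is also nonzero at a general point of the diagonal. So its coordinates are coprime, and we may take $\Delta=(\Delta_i)$.

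Since $\Delta$ has degree $5$ in each variable, the polynomial $\varphi$ of Theorem~\ref{ops} must be constant. Hence $\Delta_i\in V\otimes V$. The elements of $V$ divisible by $(x-p_i)^3$ form a plane, so the $3\times3$ coefficient matrix of $G_i$ is singular. Up to a constant, $G_i$ is the $(2,2)$-polarization of the quartic $f/(x-p_i)$. Its determinant is therefore the catalecticant of this quartic, which vanishes exactly when the four roots are harmonic.

Thus every four of the five points are harmonic. Move three of them to $\infty,0,1$. The other two then lie in $\{-1,2,\frac12\}$. Together with $0$ they must form an arithmetic progression in some order, which is impossible.
\end{proof}

\end{document}
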